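\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\uD}{\underline D}

\title[Aggregation-diffusion systems with bounded kernels]{Well-posedness and blow-up for aggregation-diffusion systems with bounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$-species aggregation-diffusion systems with bounded, integrable interaction kernels and arbitrary mass. Carrillo, Salmaniw and Skrzeczkowski constructed global solutions for even kernels of bounded variation in detailed balance, and asked whether detailed balance can be dropped. We show that the answer is yes in dimension one and no in every higher dimension. For $d\ge2$ we construct bounded, compactly supported kernels, lying in $W^{1,p}$ for all $p<d$, for which smooth solutions form Dirac masses in finite time. This happens for one species with a non-even kernel, and for two species with even kernels. We also show that bounded variation is not needed under detailed balance, and that weak solutions are always unique and smooth for positive times.
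\end{abstract}

\maketitle

\section{Introduction}

Populations which diffuse and sense one another at a distance are commonly described by the system
\begin{equation}\label{sys}
\p_tu_i=\nabla\cdot\Big(D_i\nabla u_i+u_i\sum_{j=1}^n\nabla(K_{ij}*u_j)\Big),\qquad u_i(0,\cdot)=u_{i0},
\end{equation}
posed on $\Rd$, with $D_i>0$ for $i=1,\dots,n$. For $n=1$ we write $D$ and $K$. In spatial ecology $K_{ij}$ is often a top-hat kernel, that is, a multiple $\alpha_{ij}$ of the indicator function of a sensing region \cite{PL}. Such kernels are discontinuous. Moreover, the interactions need not be reciprocal: when one species pursues another which flees from it, $\alpha_{12}$ and $\alpha_{21}$ have opposite signs, and the usual free energy is lost.

Our starting point is the work of Carrillo, Salmaniw and Skrzeczkowski \cite{CSS} on kernels in $L^1\cap L^\infty$. They obtain global weak solutions in two regimes. In the first the mass $m$ is small, which for $n=1$ means $m\|K\|_\infty<D$. In the second the kernels are even, have bounded variation, and satisfy the detailed balance condition $\pi_iK_{ij}=\pi_jK_{ji}$. Uniqueness is proved among strong solutions, under further assumptions on the kernels and the data. At the end of \cite[Section 5]{CSS} they ask whether the problem is well posed for kernels of bounded variation without detailed balance, and their simulations point to a positive answer.

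We recall the other results closest to ours. Regular kernels are treated in \cite{GHLP}, and singular kernels with small data in \cite{CR}. McCusker, Meyer and Rajendran \cite{MMR} need no symmetry. They prove global existence when $\nabla K_{ij}\in L^{q_{ij}}$, $1<q_{ij}<\infty$, and the geometric mean of the $q_{ij}$ along each interaction cycle is at least $d$. This excludes jumps. Positive semidefinite kernels in detailed balance are studied on the torus in \cite{JPZ}. J\"ungel, Nguyen and Sun \cite{JNS} recently proved uniqueness of weak solutions on the torus for symmetric positive semidefinite kernels which are bounded or have gradient in $L^{d,\infty}$. The blow-up results for \eqref{sys} that we know of, such as \cite{BDP,KS}, use an unbounded attractive singularity.

In this paper we answer the question of \cite{CSS} in every dimension. If $d=1$, bounded variation alone gives a unique global smooth solution. This covers top-hat kernels with arbitrary coefficients and radii. If $d\ge2$, there are bounded kernels of bounded variation for which mass collapses to points in finite time. We also remove bounded variation from the existence theorems of \cite{CSS}, and we prove uniqueness of weak solutions with no symmetry, sign or smallness condition.

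The counterexample shows that several hypotheses are sharp for $d\ge 2$. Evenness cannot be dropped from \cite[Theorem 2.2]{CSS}, nor detailed balance from \cite[Theorem 4.2]{CSS}. The condition $m\|K\|_\infty<D$ of \cite[Theorem 2.1]{CSS} is optimal up to a constant factor. The exponent $d$ of \cite{MMR} cannot be lowered even for bounded kernels. Two cases that our results leave open are listed at the end of the paper.

Section \ref{s:main} contains the hypotheses and statements. Section \ref{s:bdd} develops the theory for bounded kernels, Section \ref{s:1d} treats dimension one, and Section \ref{s:blow} constructs the blow-up.

\section{Main Results}\label{s:main}

\subsection{Hypotheses}
The following conditions are understood for all $i,j$. Only the first is a standing assumption.
\begin{itemize}
\item[\textbf{(A1)}] $K_{ij}\in L^1(\Rd)\cap L^\infty(\Rd)$.
\item[\textbf{(A2)}] There are $\pi_i>0$ with $\pi_iK_{ij}(x)=\pi_jK_{ji}(-x)$.
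\item[\textbf{(A3)}] $K_{ij}$ is uniformly continuous.
\item[\textbf{(A4)}] There is a finite measure $\mu\ge0$ on $\R$ such that $|\p_lK_{ij}|\le\mu(dx_l)\otimes d\hat x_l$ as measures, for $l=1,\dots,d$. Here $\hat x_l$ denotes the variables other than $x_l$.
\end{itemize}
Even kernels in detailed balance satisfy (A2). For $d=1$, condition (A4) says exactly that $K_{ij}\in BV(\R)$; take $\mu=\sum|K_{ij}'|$. In any dimension it holds for linear combinations of indicator functions of boxes with sides parallel to the axes.

As in \cite{CSS}, the data $u_{i0}\ge0$ are nonzero and have finite mass, entropy and second moment. Equivalently, $\cE(u_0)<\infty$, where
\[
\cE(u):=\sum_i\int u_i\,(1+|x|^2+\log_+u_i)\,dx .
\]
We write $m$ for the total mass, $\uD=\min_iD_i$ and $\tilde K(x)=K(-x)$. The Fisher information is $\cI(v)=4\|\nabla\sqrt v\|_2^2=\int|\nabla v|^2/v$, and $\cI(u)=\sum_i\cI(u_i)$. The drifts and their size are
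\[
b_i[u]=\sum_jK_{ij}*\nabla u_j,\qquad B(t)=\max_i\|b_i[u(t)]\|_\infty .
\]

\subsection{Statement of Main Results}
Weak solutions are those with time-integrable Fisher information, see Definition \ref{d:weak}.

\begin{theorem}[Unique maximal solution]\label{t:local}
Assume \textup{(A1)}. There are $T^*\in(0,\infty]$ and $u$ with the following properties.
\begin{enumerate}
\item For each $T<T^*$, $u$ is a weak solution of \eqref{sys} on $[0,T]$. Its components are positive for $t>0$ and lie in $C^\infty((0,T^*);H^k)$ for all $k$. If $u_0\in H^k$, then $u\in L^\infty(0,T;H^k)$.
\item If $v$ is a weak solution on $[0,T]$ with the same data, then $T<T^*$ and $v=u$.
\item If $T^*<\infty$, then $\int_0^{T^*}B(t)^2\,dt=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global solutions without bounded variation]\label{t:sym}
Assume \textup{(A1)} and either \textup{(A2)} or \textup{(A3)}. Then $T^*=\infty$ for all data.
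\end{theorem}

\begin{theorem}[Global solutions without detailed balance]\label{t:1d}
Assume \textup{(A1)} and \textup{(A4)}. Then $T^*=\infty$ for all data. In particular, this holds if $d=1$ and $K_{ij}\in BV(\R)$.
\end{theorem}

\begin{theorem}[Finite-time blow-up]\label{t:blow}
Let $d\ge2$, and consider either of the settings
\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] $n=2$, $D_1=D_2=D$, $K_{11}=K_{22}=0$, with $K_{12}$ and $K_{21}$ required to be even.
\end{itemize}
There are bounded, compactly supported kernels, smooth outside a finite set and lying in $W^{1,p}(\Rd)$ for all $1\le p<d$, and there is $M_0>0$, such that the following holds. Whenever $m\ge M_0D$, there are positive Schwartz initial data of total mass $m$ for which $T^*<\infty$. As $t\uparrow T^*$, the total density converges in distributions to a measure having four atoms, each of mass at least $\frac m4\big(1-(4D/m)^3\big)$.
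\end{theorem}

Thus (A1) together with bounded variation guarantees global solutions for all data if and only if $d=1$.

We outline the proofs. Theorems \ref{t:local} and \ref{t:sym} use a splitting of the kernel into a smooth part and a remainder which is small in $L^2$. The remainder acts weakly on densities of bounded entropy.

For Theorem \ref{t:1d} we rescale around a hypothetical singularity, simultaneously at all points linked to it by jumps of the kernels. The primitive of the sum of all limit profiles solves a single parabolic equation with quadratic gradient growth. A Liouville argument then gives a contradiction.

In Theorem \ref{t:blow}, four clusters push one another so that their relative positions move towards singular points of the kernel. Each cluster sits in a groove of the potential, and the grooves narrow along the way. A groove of bounded depth leaks mass, so it cannot produce a collapse by itself. We therefore place slanted ridges beside it. The relative motion of the clusters turns these ridges into moving walls, which carry the leaked mass back. This is a ratchet in the sense of the theory of Brownian motors \cite{Rei}, driven here by the solution itself.

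\section{Bounded Kernels}\label{s:bdd}

In this section, constants may depend on $d$, $n$, the $D_i$, the kernels and an upper bound for $m$.

\subsection{Preliminaries}
For $v\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
|R*F|^2\le (R^2*v)\int\frac{|F|^2}{v}.
\end{equation}
In particular $B^2\le C\,\cI(u)$.

\begin{definition}\label{d:weak}
A weak solution on $[0,T]$ is a vector of nonnegative functions $u_i\in L^\infty(0,T;L^1)$, with $\cI(u)\in L^1(0,T)$, such that
\[
\p_tu_i=\nabla\cdot j_i,\qquad j_i:=D_i\nabla u_i+u_ib_i[u],\qquad u_i(0)=u_{i0}
\]
in the sense of distributions on $[0,T)\times\Rd$. It is called regular if moreover $\sup_t\cE(u(t))<\infty$ and $u\in C^\infty((0,T];H^k)$ for all $k$.
\end{definition}

Every weak solution in the sense of \cite[Definition 3.1]{CSS} is one in this sense. Weak solutions satisfy $\iint|j_i|^2/u_i<\infty$, so $j_i\in L^2(0,T;L^1)$ and mass is conserved.

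Let $\omega_\delta$ be an even standard mollifier, and put $K^\delta=K*\omega_\delta$ and $R^\delta=K-K^\delta$.

\begin{lemma}[Splitting of the kernel]\label{l:split}
Let $K\in L^1\cap L^\infty$ and $E,\eta>0$. There are $\delta$, $C$, $C_k$ such that every $v\ge0$ with $\int v(1+\log_+v)\le E$ satisfies
\begin{equation}\label{split}
\|(R^\delta)^2*v\|_\infty\le\eta,\qquad \|K*\nabla v\|_\infty^2\le\eta\,\cI(v)+C,
\end{equation}
and every $v\in L^1\cap H^k$ satisfies
\begin{equation}\label{splitk}
\|K*\nabla^kv\|_\infty\le\eta\|\nabla^kv\|_2+C_k\|v\|_1 .
\end{equation}
If $K$ is uniformly continuous, \eqref{split} only requires $\int v\le E$.
\end{lemma}

\begin{proof}
We have $\|R^\delta\|_\infty\le2\|K\|_\infty$ and $\|R^\delta\|_2\to0$. Separating the sets $\{v\le L\}$ and $\{v>L\}$ for $L>1$ gives
\[
(R^\delta)^2*v\le L\|R^\delta\|_2^2+4\|K\|_\infty^2E/\log L .
\]
Choose $L$ large and then $\delta$ small. In the uniformly continuous case use $\|R^\delta\|_\infty\to0$ instead. The other two bounds follow from $K*\nabla^kv=R^\delta*\nabla^kv+\nabla^kK^\delta*v$, by \eqref{cs} and by Young's inequality respectively.
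\end{proof}

Call a function $v_0$ \emph{tame} if it is smooth, positive, exponentially decaying, and $|\p^\alpha v_0|\le C_\alpha v_0$ for all $\alpha$. Suppose that $\p_tv=D\Delta v+\nabla\cdot(vb)$ with $v(0)=v_0$ tame, and that $b$ and all its spatial derivatives are bounded. Then $v(t)$ is tame, uniformly on bounded time intervals. Indeed, $v/v_0$ starts from $1$ and solves a linear parabolic equation whose coefficients have bounded derivatives of all orders. This justifies the integrations by parts below.

\subsection{Apriori estimates and existence}

\begin{lemma}\label{l:exist}
Under \textup{(A1)} there is a regular solution on some $[0,T]$, where $T>0$ depends on the data only through an upper bound for $\cE(u_0)$. It is bounded in $H^k$ if $u_0\in H^k$. Under \textup{(A2)} or \textup{(A3)}, $T$ is arbitrary.
\end{lemma}

\begin{proof}
Replace $K_{ij}$ by $K_{ij}^\delta$. Cut off $u_0$ smoothly at radius $1/\delta$ and convolve it with the probability density proportional to $\exp(-\sqrt{1+|x/\delta|^2})$. The new data are tame and converge to $u_0$ in $L^1$, and in $H^k$ if $u_0\in H^k$. By Jensen's inequality their $\cE$ is at most $2\cE(u_0)$ for small $\delta$.

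All derivatives of the regularized drift are bounded in terms of the mass. The usual fixed point argument therefore gives a global tame solution, which we denote by $u$ for now. Mollifying $K$ does not increase $\|K*\nabla^kv\|_\infty$, so the bounds on this quantity in Lemma \ref{l:split} are uniform in $\delta$.

\emph{Step 1: entropy.} As in \cite{CSS}, we combine the entropy with the second moment. Let
\[
\cG=\sum_i\int u_i(2+2|x|^2+\log u_i)+n\pi^{d/2}.
\]
Since $v\log_-v\le av+e^{-a}$ for $a\geq0$, we have $\cE\le\cG\le2\cE+C$. Moreover
\begin{align}
\frac{d\cG}{dt}&=\sum_i\Big(-D_i\cI(u_i)-\int\nabla u_i\cdot b_i+4dD_i\int u_i-4\int u_i\,x\cdot b_i\Big)\notag\\
&\le-\frac{\uD}2\,\cI(u)+C(\cG+B^2).\label{ent}
\end{align}
While $\cG\le\cG(0)+1$, \eqref{split} lets us absorb $CB^2$ into the Fisher information, up to a constant. Hence
\begin{equation}\label{apr}
\sup_{[0,T]}\cE(u)+\int_0^T\big(\cI(u)+B^2\big)\,dt\le C
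\end{equation}
for some $T$ as in the statement. Under (A3) the absorption needs no bound on $\cG$, so \eqref{apr} holds for every $T$.

Under (A2), which mollification preserves, the free energy
\[
\mathcal F=\sum_i\pi_iD_i\int u_i\log u_i+\frac12\sum_{i,j}\pi_i\int u_i\,K^\delta_{ij}*u_j
\]
satisfies $\mathcal F'=-\sum_i\pi_i\int|j_i|^2/u_i$. Also $\frac d{dt}\int u_i|x|^2\le\int u_i|x|^2+\int|j_i|^2/u_i$. The interaction energy is bounded, so $\mathcal F+\sum_i\pi_i\int u_i|x|^2+C$ dominates $c\,\cE$. By Gr\"onwall's lemma it is bounded on every $[0,T]$. Then \eqref{ent} and \eqref{split} give \eqref{apr} for every $T$.

\emph{Step 2: higher order estimates.} Testing with $u_i$ gives
\begin{equation}\label{L2}
\frac d{dt}\|u\|_2^2+\uD\|\nabla u\|_2^2\le\uD^{-1}B^2\|u\|_2^2 .
\end{equation}
By Nash's inequality and \eqref{apr}, $\|u(t)\|_2^2\le Ct^{-d/2}$. Next we use the Leibniz rule, \eqref{splitk} and the interpolation inequality $\|\nabla^au\|_2\|\nabla^cu\|_2\le\|u\|_2\|\nabla^{a+c}u\|_2$:
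\begin{align*}
\|\nabla^k(u_ib_i)\|_2&\le C\sum_{a=0}^k\|\nabla^{k-a}u\|_2\big(\eta\|\nabla^{a+1}u\|_2+C_\eta\big)\\
&\le C\eta\|u\|_2\|\nabla^{k+1}u\|_2+C_\eta\|u\|_{H^k}.
\end{align*}
On a time interval where $\|u\|_2$ is bounded, a small $\eta$ therefore yields
\[
\frac d{dt}\|u\|_{H^k}^2+\uD\|\nabla u\|_{H^k}^2\le C\|u\|_{H^k}^2 .
\]
By induction on $k$, $u$ is bounded in every $H^k$ on $[\tau,T]$ for each $\tau>0$. We may take $\tau=0$ if $u_0\in H^k$.

\emph{Step 3: the limit.} The equation bounds the time derivatives in the same spaces, and the second moments are bounded. So a subsequence converges in $C([\tau,T];L^1\cap H^k)$ for all $\tau>0$ and all $k$. The limit solves \eqref{sys} classically for $t>0$ and inherits \eqref{apr}. The fluxes are bounded in $L^2(0,T;L^1)$, so the initial condition passes to the limit.
\end{proof}

\subsection{Uniqueness}
We use a quantity comparable to the squared Hellinger distance. That distance was used for \eqref{sys} in \cite{JNS}, coupled with the interaction energy. Here Lemma \ref{l:split} replaces the positivity of that energy.

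\begin{lemma}\label{l:uniq}
A regular solution $u$ and a weak solution $v$ on $[0,T]$ with the same data coincide.
\end{lemma}

\begin{proof}
Put $p_i=u_i+v_i$ and $r_i=(u_i-v_i)/p_i$. On $\{p_i>0\}$ define $\nabla r_i$ by
\begin{equation}\label{gradr}
\nabla(u_i-v_i)=p_i\nabla r_i+r_i\nabla p_i .
\end{equation}
Let $\mathcal X=\sum_i\int p_ir_i^2$ and $\mathcal D=\sum_i\int p_i|\nabla r_i|^2$. The function $\beta(u,v)=(u-v)^2/(u+v)$ has $\beta_u=2r-r^2$ and $\beta_v=-2r-r^2$. The chain rule gives, for a.e.\ $t$,
\begin{equation}\label{chain}
\mathcal X(t)+2\sum_iD_i\int_0^t\!\!\int p_i|\nabla r_i|^2=-\sum_i\int_0^t\!\!\int p_i(1-r_i^2)\nabla r_i\cdot b_i[u-v].
\end{equation}

To justify it, convolve both equations in space with a Gaussian $\Gamma_\delta$ and apply the chain rule to the resulting positive smooth functions. Since $|D^2\beta|\le C/(u+v)$, by \eqref{cs} the integrand in the resulting space-time integral is bounded by
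\[
C\,\Gamma_\delta*\frac{|\nabla u_i|^2+|\nabla v_i|^2+|j_i[u]|^2+|j_i[v]|^2}{p_i}.
\]
This bound converges in $L^1((0,T)\times\Rd)$, and its limit vanishes on $\{p_i=0\}$. As $\beta$ is Lipschitz, \eqref{chain} follows by generalized dominated convergence.

Since $p_i(1-r_i^2)^2\le4u_i$, we obtain
\[
\mathcal X(t)+\uD\int_0^t\mathcal D\le\uD^{-1}\sum_i\int_0^t\!\!\int u_i\,|b_i[u-v]|^2 .
\]
By \eqref{gradr},
\[
K_{ij}*\nabla(u_j-v_j)=\nabla K_{ij}^\delta*(p_jr_j)+R_{ij}^\delta*(r_j\nabla p_j)+R_{ij}^\delta*(p_j\nabla r_j).
\]
The squares of the first two terms are at most $C_\delta(1+\cI(u)+\cI(v))\mathcal X$. For the third, \eqref{cs} gives
\[
\int u_i\,|R_{ij}^\delta*(p_j\nabla r_j)|^2\le\mathcal D\int p_j\,\big((\tilde R^\delta_{ij})^2*u_i\big)\le2m\eta\,\mathcal D ,
\]
where we applied \eqref{split} to $u_i$. For small $\eta$ this term is absorbed, and Gr\"onwall's lemma gives $\mathcal X=0$.
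\end{proof}

\subsection{Proof of Theorems \ref{t:local} and \ref{t:sym}}
Let $T^*$ be the supremum of those $T$ for which a regular solution exists on $[0,T]$. Lemmas \ref{l:exist} and \ref{l:uniq} give Theorem \ref{t:sym} and property (1). Positivity follows from the strong maximum principle.

Suppose that $T^*<\infty$ and $\int_0^{T^*}B^2<\infty$. Then \eqref{L2} and the inequality $\frac d{dt}\int u_i|x|^2\le C(1+B^2+\int u_i|x|^2)$ bound $\cE(u(t))$ as $t\uparrow T^*$. Restarting from a time close to $T^*$ extends the regular solution beyond $T^*$. This contradiction proves (3).

A weak solution on $[0,T]$ agrees with $u$ before $\min(T,T^*)$, and it has $B\in L^2(0,T)$. So (3) implies (2). \qed

\section{Bounded Variation in One Dimension}\label{s:1d}

\subsection{Preliminaries}
We use two linear facts. First, let $\rho\ge0$ in $L^\infty(-1,0;L^1(\R))$ solve $\p_t\rho=D\p_x^2\rho+\p_x(\rho\beta)$ with $|\beta|\le A$. Then its mass is constant, and for some $\alpha\in(0,1)$
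\begin{equation}\label{lin}
\|\rho\|_{C^\alpha([-1/2,0]\times\R)}\le C(A,D)\int\rho\,dx .
\end{equation}
This follows from Duhamel's formula, passing from $L^1$ to $L^2$, to $L^\infty$, and to $C^\alpha$.

The second fact is the weak Harnack inequality \cite{Mos,Tru}. Let $a$ be measurable with $0<a_0\le a\le a_1$. If $Z\ge0$ is a weak supersolution of $\p_sZ=\p_y(a\,\p_yZ)$ in $(-4R^2,0)\times(-2R,2R)$, then
\begin{equation}\label{harnack}
\frac1{2R^3}\int_{-3R^2}^{-2R^2}\!\int_{-R}^RZ\,dy\,ds\le C(a_0,a_1)\operatorname*{ess\,inf}_{(-R^2,0)\times(-R,R)}Z .
\end{equation}

\subsection{A uniform estimate}
The next proof uses three classical devices: the rescaling method \cite{GS}, the averaged diffusion coefficient from reaction-diffusion theory \cite{Pie}, and an exponential change of unknown \cite{LSU}.

\begin{proposition}\label{p:1d}
Let $\mu\ge0$ be a finite measure on $\R$. Let $0\le\rho_i\in L^\infty(0,T;L^1(\R))$ solve
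\[
\p_t\rho_i=D_i\p_x^2\rho_i+\p_x(\rho_i\beta_i),\qquad|\beta_i|\le\mu*\rho,\qquad\rho:=\sum_{i=1}^n\rho_i .
\]
Suppose that the $\beta_i$ are bounded on $[t_0,t_1]\times\R$ whenever $0<t_0<t_1<T$. Then $\rho$ is bounded on $[t_0,T)\times\R$ for every $t_0>0$.
\end{proposition}

\begin{proof}
By \eqref{lin}, $\rho$ is continuous, and it is bounded on each $[t_0,t_1]\times\R$. If the claim fails, there are $t_k\uparrow T$, $x_k\in\R$ and $\lambda_k\to0$ such that
\[
\lambda_k\rho\le1\ \text{ on }[t_0,t_k]\times\R,\qquad\lambda_k\rho(t_k,x_k)\ge\tfrac12 .
\]

\emph{Step 1: limit profiles.} Let $G\subset\R$ be the countable additive group generated by the atoms of $\mu$. For $g\in G$ set
\[
(\rho^k_{i,g},\beta^k_{i,g})(s,y)=\lambda_k\,(\rho_i,\beta_i)(t_k+\lambda_k^2s,\ x_k+g+\lambda_ky).
\]
These pairs solve the same linear equations, on time intervals which exhaust $(-\infty,0]$. They satisfy $\rho_g^k:=\sum_i\rho^k_{i,g}\le1$ and $|\beta^k_{i,g}|\le A:=\mu(\R)$. By \eqref{lin} and a diagonal argument, we may assume that $\rho^k_{i,g}\to\rho_{i,g}$ locally uniformly and $\beta^k_{i,g}\to\beta_{i,g}$ weakly-$*$. The limits again solve the linear equations.

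For distinct $g$, the intervals $x_k+g+\lambda_k[-L,L]$ are eventually disjoint. Hence $\sum_{i,g}\int\rho_{i,g}\le\int\rho$. By \eqref{lin}, the series $w=\sum_{i,g}\rho_{i,g}$ converges uniformly. So $w$ is bounded and continuous, and it has constant mass $M<\infty$. Since $w(0,0)\ge\frac12$, we have $M>0$.

Let $\mu_c$ be the nonatomic part of $\mu$. Then
\[
|\beta^k_{i,g}|\le\sum_{h\in G}\mu(\{h\})\rho^k_{g-h}+e_g^k,\qquad\int_{-L}^Le^k_g\,dy\le\|\rho\|_1\sup_{|I|=2L\lambda_k}\mu_c(I)\longrightarrow0,
\]
where the supremum is over intervals. In the limit, $|\beta_{i,g}|\le Aw$.

\emph{Step 2: a Liouville argument.} Put $a=w^{-1}\sum_{i,g}D_i\rho_{i,g}$, with $a=\uD$ where $w=0$. Then $\uD\le a\le\max_iD_i$. Sum the equations and integrate in $y$. The function $W(s,y)=\int_{-\infty}^yw$ satisfies, weakly on $(-\infty,0)\times\R$,
\[
\p_sW=\p_y(a\,\p_yW)+F,\qquad|F|=\Big|\sum_{i,g}\rho_{i,g}\beta_{i,g}\Big|\le A(\p_yW)^2 .
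\]
No constant of integration appears, because $w$, $aw$ and $F$ are integrable in $y$. Let $\Lambda=1+A/\uD$ and
\[
Z_1=1-e^{-\Lambda W},\qquad Z_2=1-e^{-\Lambda(M-W)} .
\]
Each has the form $\phi(W)$ with $\phi''=-\Lambda|\phi'|$, so it is a nonnegative supersolution of $\p_sZ=\p_y(a\,\p_yZ)$. For each $s$, $Z_1\to0$ as $y\to-\infty$ and $Z_2\to0$ as $y\to+\infty$. By \eqref{harnack}, the averages of both functions over $(-3R^2,-2R^2)\times(-R,R)$ tend to $0$ as $R\to\infty$. But $Z_1+Z_2\ge1-e^{-\Lambda M/2}>0$ everywhere, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:1d}}
Suppose that $T^*<\infty$. Fix $l$ and consider the marginals $\rho_i(t,x_l)=\int u_i\,d\hat x_l$. By (A4), the $l$-th component of the drift satisfies $|b_{i,l}(t,x)|\le(\mu*\rho)(t,x_l)$. The marginals solve the equations of Proposition \ref{p:1d} with $\beta_i=\rho_i^{-1}\int u_ib_{i,l}\,d\hat x_l$, and $|\beta_i|\le\min(B(t),\mu*\rho)$. Hence $\rho$, and with it $b_{i,l}$, stays bounded as $t\uparrow T^*$. This holds for every $l$, which contradicts Theorem \ref{t:local}(3). \qed

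\section{Blow-up in Higher Dimensions}\label{s:blow}

Let $d\ge2$. Multiplying the solution and the time variable by a constant, we reduce Theorem \ref{t:blow} to total mass $4$ and diffusion coefficient $\eps=4D/m$.

We use four small positive parameters $r,\eta,s_0,\eps$. They are chosen in this order, each sufficiently small in terms of the preceding ones. The kernels depend only on $\eta$. The constants $c$, $C$ and those in $O(\cdot)$ are independent of all four parameters.

\subsection{The kernels}
Let $J=[0,\frac1{20}]+\mathbb Z$. Fix smooth functions on $\R$ as follows.
\begin{itemize}
\item $\chi$ is nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.
\item $\psi$ is even and supported in $(-2,2)$, with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.
\item $f_0$ is nondecreasing, with $f_0=0$ on $(-\infty,-2]$, $f_0(y)=1+y$ on $[-\frac12,\frac12]$, and $f_0=2$ on $[2,\infty)$.
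\item $q$ is $1$-periodic with mean zero, $-\frac14\le q\le2$, and $q=2$ on $J$.
\item $g$ is $1$-periodic, $0\le g\le1$, and $1+g'$ is nonnegative and supported in $J$.
\end{itemize}
Define
\[
f(y,\theta)=(1-\chi(y-4))f_0(y)+\chi(y-4)\,q(y+\theta),\qquad P(y,\theta)=\int_{-\infty}^yf(y',\theta)\,dy' .
\]
Since $q$ has mean zero, $P$ and all its derivatives are bounded. Moreover
\begin{equation}\label{fprop}
f=f_0\ \text{ if }y\le4,\qquad-\tfrac14\le f\le2,\qquad f=2\ \text{ if }y\ge2\text{ and }y+\theta\in J .
\end{equation}
The value $f_0(0)=1$ will propel the clusters, the slope $f_0'(0)=1$ will hold them together, and the set $\{y+\theta\in J\}$ will form the moving walls.

For $0<s\le\frac14$ put
\[
\ell(s)=\log\frac1s,\qquad\lambda(s)=\frac s{\ell(s)},\qquad\vartheta(s)=\frac\eta2\,\ell(s)^2,\qquad N(s)=\ell(s)^{1/3}.
\]
Then $\vartheta'=-\eta/\lambda$ and $0<\lambda'\le2/\ell$. For $k\in\{1,2\}$ write $k'=3-k$, and define on $\Rd$
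\begin{align*}
U_k(y,\theta)&=P(y_{k'},\theta)+\sum_{l\ge3}\big(P(y_l,\theta)+P(-y_l,\theta)\big),\\
W_k(z)&=\psi(8z_k)\prod_{l\ne k}\psi(z_l/z_k)\ U_k\Big(\frac z{\lambda(z_k)},\vartheta(z_k)\Big)\qquad\text{if }0<z_k<\tfrac14,
\end{align*}
with $W_k=0$ otherwise. Note that $U_k$ does not depend on $y_k$. The function $W_k$ is bounded, supported in $\{|z|_\infty\le\frac12\}$ and smooth away from $0$. On its support
\[
|\nabla W_k(z)|\le\frac C{\lambda(z_k)}\le\frac{C\log(1/z_k)}{|z|},\qquad |z|\le Cz_k .
\]
Hence $W_k\in W^{1,p}(\Rd)$ for all $p<d$.

\begin{lemma}\label{l:kernel}
Let $s\le2s_0$ and $\mathcal W_k(y)=W_k(se_k+\lambda(s)y)$. For $|y|_\infty\le2N(s)$,
\[
\nabla\mathcal W_k(y)=(\nabla_yU_k)(y,\vartheta(s)-\eta y_k)+O(\eta),\qquad|\nabla^2\mathcal W_k(y)|\le C .
\]
\end{lemma}

\begin{proof}
Let $z=se_k+\lambda(s)y$ and $\ell=\ell(s)$. The cutoffs equal $1$ in this region. We have $z_k=s(1+y_k/\ell)$ and $\ell(z_k)=\ell-\log(1+y_k/\ell)$. Thus, as functions of $y$, both $z_l/\lambda(z_k)-y_l$ (for $l\neq k$) and $\vartheta(z_k)-\vartheta(s)+\eta y_k$ are $O(N^2/\ell)=O(\ell^{-1/3})$ in $C^2$. Take $s_0$ so small that $\ell^{-1/3}\le\eta$, and use that the derivatives of $U_k$ are bounded.
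\end{proof}

We label four clusters by $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$. Let $\sigma^k$ be $\sigma$ with the $k$-th sign reversed. Let $R_\sigma=\operatorname{diag}(\sigma_1,\sigma_2,1,\dots,1)$, and let $S_k=R_\sigma R_{\sigma^k}$ be the reflection of the $k$-th coordinate. Put
\[
a_{++}=4e_1+4e_2,\qquad a_{--}=0,\qquad a_{+-}=2e_1,\qquad a_{-+}=2e_2 .
\]
The twelve differences $a_\sigma-a_{\sigma'}$ with $\sigma\ne\sigma'$, together with $0$, are distinct points of $2\mathbb Z^d$. Define
\[
K^\pm(x)=\sum_{\sigma:\ \sigma_1\sigma_2=\pm1}\ \sum_{k=1,2}W_k\big(R_\sigma(x-a_\sigma+a_{\sigma^k})\big).
\]
In setting (a) take $K=K^++K^-$. In setting (b) take $K_{12}=K^++\tilde K^+$ and $K_{21}=K^-+\tilde K^-$. These kernels have the stated regularity.

\subsection{Reduction to four clusters}
In setting (b), assign $\sigma$ to species $1$ if $\sigma_1\sigma_2=1$, and to species $2$ otherwise. In both settings, let $K_{\sigma\sigma'}$ be the kernel between the species of $\sigma$ and that of $\sigma'$. For $|z|_\infty\le1$ we have
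\begin{equation}\label{local}
K_{\sigma\sigma'}(a_\sigma-a_{\sigma'}+R_\sigma z)=\begin{cases}W_k(z)&\text{if }\sigma'=\sigma^k,\\0&\text{if }\sigma'=\pm\sigma.\end{cases}
\end{equation}
Let $(u_\sigma)$ solve \eqref{sys} with these four components and diffusion coefficient $\eps$. Adding the components of each species gives a solution of the original problem. So it suffices to show that each $u_\sigma$ concentrates.

Set $v_\sigma(t,\xi)=u_\sigma(t,a_\sigma+R_\sigma\xi)$. Then $\p_tv_\sigma=\eps\Delta v_\sigma+\nabla\cdot(v_\sigma\nabla V_\sigma)$, where
\begin{equation}\label{V}
V_\sigma(t,\xi)=\sum_{\sigma'}\int K_{\sigma\sigma'}(a_\sigma-a_{\sigma'}+R_\sigma\xi-R_{\sigma'}\xi')\,v_{\sigma'}(t,\xi')\,d\xi' .
\end{equation}
Let $\kappa=\eps^{-1/2}$ and $X^0=\frac{s_0}2(e_1+e_2)$. Each $v_\sigma(0)$ is taken to be the probability density proportional to
\[
\exp\Big(-\sqrt{1+4\kappa^2|\xi-X^0|^2/\lambda(s_0)^2}\Big).
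\]
These data are tame. By Theorem \ref{t:local}, all derivatives of $V_\sigma$ are bounded on compact subintervals of $[0,T^*)$, so the $v_\sigma(t)$ remain tame. Define the centres by
\[
\dot X_\sigma=-\nabla V_\sigma(t,X_\sigma),\qquad X_\sigma(0)=X^0 .
\]

The problem is invariant under $x_l\mapsto-x_l$ for $l\ge3$. It is also invariant under exchanging $x_1$ with $x_2$ and, at the same time, $\sigma_1$ with $\sigma_2$. By uniqueness, $X_{\sigma,l}=0$ for $l\ge3$, and
\[
s(t):=X_{++,1}+X_{--,1}=X_{++,2}+X_{--,2}.
\]
From now on $\ell,\lambda,\vartheta,N$ are evaluated at $s(t)$. Near cluster $\sigma$ we use the variable $y=(\xi-X_\sigma)/\lambda$. The misalignments are
\[
h_{\sigma,k}=(X_{\sigma,k'}-X_{\sigma^k,k'})/\lambda=-h_{\sigma^k,k}.
\]
Write $\cI=\sum_\sigma\cI(v_\sigma)$. Let $[0,T_1)\subset[0,T^*)$ be the largest interval on which, for all $\sigma$ and $k$,
\begin{equation}\label{boot}
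0<s\le2s_0,\qquad|h_{\sigma,k}|\le2r,\qquad\lambda^2\cI\le\eps^{-2},\qquad\int_{|y|_\infty>r/2}v_\sigma\,d\xi\le\eps^3 .
\end{equation}
At $t=0$ we have $s=s_0$, $h_{\sigma,k}=0$ and $\lambda^2\cI\le16/\eps$, and the last integral is at most $Ce^{-\kappa r/2}$. So $T_1>0$.

\subsection{Apriori estimates}
We improve each upper bound in \eqref{boot} on $[0,T_1)$. Let $\varphi=\prod_l\psi(2y_l/r)$. Split $v_\sigma=\varphi v_\sigma+(1-\varphi)v_\sigma$, and accordingly $V_\sigma=V_\sigma^{\rm in}+V_\sigma^{\rm out}$ in \eqref{V}. Set
\[
b_\sigma(y)=\lambda\,(\nabla V_\sigma)(X_\sigma+\lambda y),\qquad\theta_k=\vartheta-\eta y_k .
\]

\begin{lemma}[The drift]\label{l:drift}
For each $t$ and $\sigma$ there are probability measures $\nu_1,\nu_2$ on $\{|c|_\infty\le3r\}$ such that, for $|y|_\infty\le N$, $k\in\{1,2\}$ and $l\ge3$,
\begin{align}
b_{\sigma,k'}(y)&=\int f(y_{k'}+c_{k'},\theta_k)\,d\nu_k(c)+O(\eta),\label{b1}\\
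b_{\sigma,l}(y)&=\sum_{k=1,2}\int\big(f(y_l+c_l,\theta_k)-f(-y_l-c_l,\theta_k)\big)\,d\nu_k(c)+O(\eta).\label{b2}
\end{align}
In the same region $|\nabla^2V^{\rm in}_\sigma|\le C\lambda^{-2}$. Moreover
\begin{equation}\label{ode}
\lambda\dot s=-2+O(r)\in[-3,-1],\qquad|\lambda\dot\lambda|\le6/\ell,\qquad|h_{\sigma,k}|\le\tfrac32r .
\end{equation}
\end{lemma}

\begin{proof}
For $V^{\rm out}$ we put the derivative on the densities, so that only the boundedness of the kernels is used. By Cauchy--Schwarz and \eqref{boot},
\[
\lambda\|\nabla V_\sigma^{\rm out}\|_\infty\le C\lambda\sum_{\sigma'}\|\nabla((1-\varphi)v_{\sigma'})\|_1\le C\big(\eps^{3/2}\lambda\cI^{1/2}+\eps^3/r\big)\le\eta .
\]

Next we claim that
\[
X_\sigma-S_kX_{\sigma^k}=se_k+\lambda w,\qquad|w|_\infty\le2r,\qquad w_{k'}=h_{\sigma,k}.
\]
Only the $k$-th component needs checking. One of the labels $\sigma,\sigma^k$ is $(+,+)$ or $(-,-)$, and the other differs from the opposite label only in the sign $k'$. Hence $X_{\sigma,k}+X_{\sigma^k,k}$ differs from $s$ by $\lambda$ times a single misalignment, which proves the claim.

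It follows that $R_\sigma X_\sigma-R_{\sigma'}X_{\sigma'}=O(s)$ for all $\sigma,\sigma'$. So \eqref{local} applies for $|y|_\infty\le N$, and
\[
V_\sigma^{\rm in}(X_\sigma+\lambda y)=\sum_k\int\mathcal W_k(y+c)\,d\nu'_k(c).
\]
Here $\nu_k'$ is the image of $\varphi v_{\sigma^k}\,d\xi'$ under $c=w-S_ky'$, where $y'=(\xi'-X_{\sigma^k})/\lambda$. Its mass lies in $[1-\eps^3,1]$, and it is supported in $\{|c-w|_\infty\le r\}$. Let $\nu_k$ be its normalization. Lemma \ref{l:kernel} gives \eqref{b1}, \eqref{b2} and the bound on $\nabla^2V_\sigma^{\rm in}$.

At $y=0$, \eqref{b1} gives $|b_{\sigma,k'}(0)-1-h_{\sigma,k}|\le r+C\eta$. Since $\lambda\dot X_\sigma=-b_\sigma(0)$, the first two claims in \eqref{ode} follow. We also get
\[
|\lambda^2\dot h_{\sigma,k}+2h_{\sigma,k}|\le2r+C\eta\le3r .
\]
As $h_{\sigma,k}(0)=0$, this proves the third.
\end{proof}

\begin{lemma}[The Fisher information]\label{l:fisher}
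We have $\lambda^2\cI\le C/\eps$ on $[0,T_1)$.
\end{lemma}

\begin{proof}
For a tame probability density $v=e^\phi$, let $\cJ(v)=\int v|\nabla^2\phi|^2$. Integrating by parts,
\[
\int v|\nabla\phi|^4=-\int v\big(\Delta\phi\,|\nabla\phi|^2+2\nabla\phi\cdot\nabla^2\phi\,\nabla\phi\big)\le C\cJ(v)^{1/2}\Big(\int v|\nabla\phi|^4\Big)^{1/2}.
\]
Since $\nabla^2v=v(\nabla^2\phi+\nabla\phi\otimes\nabla\phi)$, this yields the known bounds
\begin{equation}\label{J}
\cI(v)^2\le C\cJ(v),\qquad\|\nabla^2v\|_{L^1(E)}^2\le C\cJ(v)\int_Ev\quad\text{for measurable }E .
\end{equation}
Along $\p_tv=\eps\Delta v+\nabla\cdot(v\nabla V)$, diffusion contributes $-2\eps\cJ(v)$ to $\frac d{dt}\cI(v)$, see \cite{Vil}. The drift contributes
\[
2\int\nabla v\cdot\nabla\Delta V+2\int v\,\nabla\phi\cdot\nabla^2V\,\nabla\phi=-2\int v\,\nabla^2V:\nabla^2\phi .
\]
With $\cJ=\sum_\sigma\cJ(v_\sigma)$, we conclude that
\[
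\dot\cI\le-\eps\cJ+\eps^{-1}\sum_\sigma\int v_\sigma|\nabla^2V_\sigma|^2 .
\]

By \eqref{J} and \eqref{boot},
\[
\|\nabla^2V_\sigma^{\rm out}\|_\infty\le C\sum_{\sigma'}\|\nabla^2((1-\varphi)v_{\sigma'})\|_1\le C\eps^{3/2}\cJ^{1/2}+C\eps^{1/2}r^{-2}\lambda^{-2}.
\]
Together with Lemma \ref{l:drift}, this gives $|\nabla^2V_\sigma|^2\le C(\eps^3\cJ+\lambda^{-4})$ on $\{|y|_\infty\le r/2\}$. The complement of this set has mass at most $\eps^3$. There we use $|\nabla^2V_\sigma|\le C\sum_{\sigma'}\|\nabla^2v_{\sigma'}\|_1\le C\cJ^{1/2}$. Altogether,
\[
\dot\cI\le-\eps\cJ+C\eps^2\cJ+C\eps^{-1}\lambda^{-4}\le-c\,\eps\,\cI^2+C\eps^{-1}\lambda^{-4}.
\]
Since $\lambda$ decreases in time, $\lambda^2\cI$ decreases whenever it exceeds a fixed multiple of $1/\eps$. It starts below $16/\eps$.
\end{proof}

\begin{lemma}[Recapture of the mass]\label{l:mass}
We have $\int_{|y|_\infty>r/2}v_\sigma\,d\xi\le C\kappa e^{-\kappa r/4}$ on $[0,T_1)$.
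\end{lemma}

\begin{proof}
Fix $\sigma$. Let $\Xi_t$ be the diffusion with generator $\eps\Delta-\nabla V_\sigma\cdot\nabla$ and initial law $v_\sigma(0)$. Its law at time $t$ is $v_\sigma(t)$. The process $Y_t=(\Xi_t-X_\sigma)/\lambda$ has space-time generator $\lambda^{-2}\cL$, where
\[
\cL=\lambda^2\p_t+A\cdot\nabla_y+\eps\Delta_y,\qquad A(y)=b_\sigma(0)-b_\sigma(y)-\lambda\dot\lambda\,y .
\]
We work in the region $|y|_\infty\le N$. There $|A|\le C$, and $\lambda\dot\lambda\,y=O(\eta)$ by \eqref{ode}.

\emph{Step 1: signs of the drift.} Let $Z$ be one of the $2d$ functions $\pm y_l$, and put $A_Z=A\cdot\nabla Z$. We call $-y_1$ and $-y_2$ the \emph{front} functions. To each of the others we attach a phase: $\theta_Z=\theta_k$ if $Z=y_{k'}$, and $\theta_Z=\theta_1$ if $Z=\pm y_l$ with $l\ge3$. We claim:
\begin{enumerate}
\item[(i)] $A_Z\le-r/8$ if $r/4\le Z\le3$. For front functions this holds for all $Z\ge r/4$.
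\item[(ii)] $A_Z\le-1/2$ if $Z$ is not a front function, $Z\ge2$ and $Z+\theta_Z\in J$.
\item[(iii)] $\omega_Z:=\cL\theta_Z\in[\eta/2,4\eta]$.
\end{enumerate}

In case (i), \eqref{fprop} allows us to replace $f$ by $f_0$ in the relevant component of \eqref{b1} or \eqref{b2}. For $|c|\le3r$ and $Z\ge r/4$, both $f_0(c+Z)-f_0(c)$ and $f_0(c)-f_0(c-Z)$ are at least $r/4$. Hence $A_Z\le-r/4+C\eta\le-r/8$.

Since $f$ is Lipschitz, \eqref{b1} gives
\begin{equation}\label{A}
A_{k'}=1-f(y_{k'},\theta_k)+O(r).
\end{equation}
This proves (ii) for $Z=y_{k'}$. If $Z=\pm y_l\ge2$ with $l\ge3$, then \eqref{b2} gives $A_Z=-f(Z,\theta_1)-f(Z,\theta_2)+O(r)$. This is at most $-\frac74+O(r)$ when $Z+\theta_1\in J$, which completes (ii).

Finally, by \eqref{ode} and \eqref{A},
\[
\cL\theta_k=-\eta\lambda\dot s-\eta A_k=\eta\big(1+f(y_k,\theta_{k'})+O(r)\big),
\]
and (iii) follows from $-\frac14\le f\le2$.

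\emph{Step 2: a Lyapunov function.} Let $\Lambda_Z=Z$ for the front functions, and
\[
\Lambda_Z=Z+\chi(Z-2)\,g(Z+\theta_Z)
\]
for the others. In the latter case
\[
\cL\Lambda_Z=(1-\chi+\chi'g)A_Z+\chi\,(1+g')(A_Z+\omega_Z)-\chi\,\omega_Z+O(\eps).
\]
Suppose that $Z\ge r/4$. The first term vanishes for $Z\geq3$, so by (i) it is at most $-(1-\chi)r/8$. The second is nonpositive by (ii) and (iii), because $1+g'\ge0$ is supported in $J$. The third is at most $-\chi\eta/2$. Hence, for all $2d$ functions,
\[
\cL\Lambda_Z\le-\eta/4\qquad\text{where }Z\ge r/4 .
\]
Where $Z<r/4$ we have $\Lambda_Z=Z$ and $|\cL\Lambda_Z|\le C$. Now let
\[
\Phi=\sum_Ze^{\kappa(\Lambda_Z-r/2)}\ \ge\ e^{\kappa(|y|_\infty-r/2)} .
\]
Since $\eps\kappa^2=1$, we have $\cL e^{\kappa\Lambda_Z}=e^{\kappa\Lambda_Z}(\kappa\cL\Lambda_Z+|\nabla\Lambda_Z|^2)$, and $|\nabla\Lambda_Z|\le C$. For small $\eps$ it follows that
\begin{equation}\label{lyap}
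\cL\Phi\le-\Phi+\gamma,\qquad\gamma:=C\kappa e^{-\kappa r/4}\le1 .
\end{equation}
Also $\Lambda_Z\le\frac32|y|$, so the choice of data gives $\mathbb E\,\Phi(0,Y_0)\le Ce^{-\kappa r/2}\le\gamma$.

\emph{Step 3: stopping.} Let $\tau(t)=\int_0^t\lambda^{-2}$, $\Phi_t=\Phi(t,Y_t)$ and $\mathcal T=\inf\{t:|Y_t|_\infty\ge N(s(t))\}$. The function $N(s(t))$ is increasing. By It\^o's formula and \eqref{lyap}, the processes
\[
e^{\tau}(\Phi_t-\gamma)\qquad\text{and}\qquad e^{-N}\Phi_t-\gamma\int_0^te^{-N}d\tau ,
\]
stopped at $\mathcal T$, are supermartingales. At time $\mathcal T$ we have $\Phi\ge e^{\kappa(N-r/2)}\ge e^N\geq\gamma$.

The first supermartingale therefore gives $\mathbb E[\Phi_t\mathbf 1_{t<\mathcal T}]\le\gamma$. Hence
\[
\mathbb P(t<\mathcal T,\ |Y_t|_\infty>r/2)\le\gamma .
\]
By \eqref{ode}, $d\tau\le|ds|/\lambda=\ell\,d\ell$. So the second supermartingale gives
\[
\mathbb P(\mathcal T\le t)\le\gamma+\gamma\int_0^\infty e^{-\ell^{1/3}}\ell\,d\ell\le C\gamma .
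\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:blow}}
By \eqref{ode}, $s$ is decreasing and $T_1\le\int_0^{s_0}\lambda(s)\,ds<\infty$. For small $\eps$, Lemmas \ref{l:drift}--\ref{l:mass} strictly improve all the upper bounds in \eqref{boot}.

Suppose that $s$ stays bounded away from $0$ on $[0,T_1)$. Then $\cI$ is bounded, and so is $B$. Theorem \ref{t:local}(3) gives $T_1<T^*$, and by continuity \eqref{boot} holds beyond $T_1$. This contradicts the definition of $T_1$. Hence $s\to0$ and $\lambda\to0$ as $t\uparrow T_1$.

Since $|\dot X_\sigma|\le C/\lambda\le C|\dot s|$, each centre converges to a point $X_\sigma^*=O(s_0)$. The $L^1$ norms of the fluxes are at most $C\cI^{1/2}\le C\eps^{-1}|\dot s|$, which is integrable in time. So each $u_\sigma(t)$ converges in distributions as $t\uparrow T_1$. By \eqref{boot}, the limit has an atom of mass at least $1-\eps^3$ at $a_\sigma+R_\sigma X_\sigma^*$. These four points are distinct.

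By Theorem \ref{t:local}, the sums of the $u_\sigma$ over each species form the unique solution of the original problem, and its maximal time is $T_1$. The argument works for all $\eps$ below a threshold $\eps_0$, with the same kernels. Undoing the normalization gives the theorem with $M_0=4/\eps_0$. \qed

\medskip
We close with two questions which the results above do not settle.
\begin{enumerate}
\item Let $d\ge2$, and let the $K_{ij}$ be multiples of indicator functions of balls. Are all solutions global without detailed balance? Such kernels do not satisfy (A4), while the kernels of Theorem \ref{t:blow} are not radial.
\item Can blow-up occur for $d=1$ under (A1) alone? The kernels would have to violate each of (A2), (A3) and (A4).
\end{enumerate}

\end{document}
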